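# An elementary proof of the Hodge–Tate splitting criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishizuka and Yoshikawa proved that the logarithmic de Rham complex $A$ of a smooth variety in characteristic $p$ decomposes as soon as its unit map $\mathcal O\to A$ splits. Their proof uses de Rham stacks, gerbes and root stacks. We give a short proof using only complexes of vector bundles. It filters $A\otimes A$ by the order of vanishing along the diagonal, and reduces to computing the de Rham cohomology of $\mathbb F_p[t]/(t^p)$.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p>0$. Let $X$ be a smooth $k$-scheme of finite type and pure dimension $n$, and let $D$ be a simple normal crossings divisor on $X$, possibly zero. Let $F\colon X\to X'$ be the relative Frobenius and $D'\subset X'$ the twist of $D$. Put
$$
\Omega^j=\Omega^j_{X/k}(\log D),\qquad \mathcal O'=\mathcal O_{X'},\qquad A=F_*\Omega^\bullet,\qquad \mathcal H^i=\mathcal H^i(A).
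$$
Then $A$ is a graded-commutative differential graded (dg) $\mathcal O'$-algebra, with unit $e\colon\mathcal O'\to A$. The Cartier isomorphism ([Kz, Theorem 7.2], [Ka, Theorem 4.12(1)]) is an $\mathcal O'$-linear isomorphism
$$
\Omega^i_{X'/k}(\log D')\cong\mathcal H^i ,
$$
induced by $e$ when $i=0$.

Unadorned tensor products are over $\mathcal O'$. We work in the derived category $\mathbf D(X')$ of $\mathcal O'$-modules with quasi-coherent cohomology. Since $A$ is a bounded complex of vector bundles, $A\otimes-$ computes the derived tensor product.

We reprove the main theorem of [IY] (Theorem A there), including the additional assertions of [IY, Theorem 3.15 and Corollary 3.16].

**Theorem 1** (Ishizuka–Yoshikawa). *The following conditions are equivalent.*

* **(a)** *There is a morphism $r\colon A\to\mathcal O'$ in $\mathbf D(X')$ with $re=\mathrm{id}$. That is, $(X,D)$ is log Hodge–Tate split.*
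* **(b)** $A\simeq\bigoplus_{i=0}^{n}\Omega^i_{X'/k}(\log D')[-i]$ *in $\mathbf D(X')$.*

*If $n\ge1$, they are also equivalent to*

* **(c)** $\tau_{\le n-1}A\simeq\bigoplus_{i=0}^{n-1}\Omega^i_{X'/k}(\log D')[-i]$ *in $\mathbf D(X')$.*

*Suppose these conditions hold. If $X$ is proper, the spectral sequence $H^i(X,\Omega^j)\Rightarrow\mathbb H^{i+j}(X,\Omega^\bullet)$ degenerates at $E_1$. If $X$ is projective and $L$ is an ample line bundle, then*
$$
\begin{aligned}
H^i(X,\Omega^j\otimes L^{-1})&=H^i(X,\Omega^j(-D)\otimes L^{-1})=0 &&(i+j<n),\\
H^i(X,\Omega^j\otimes L)&=H^i(X,\Omega^j(-D)\otimes L)=0 &&(i+j>n).
\end{aligned}
$$

Since $k$ is perfect, the projection $\sigma\colon X'\to X$ is an isomorphism of schemes. The formulation with the absolute Frobenius $\sigma F$ is therefore equivalent.

### Previous work

Deligne and Illusie [DI] proved (b) when $D=0$, $n\le p$ and $X$ lifts to $W_2(k)$, and deduced degeneration and vanishing. For the logarithmic version see [DI, §4.2] and [Ka]. Petrov showed that liftability does not suffice in general [P1].

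Bhatt and Vologodsky showed, for $D=0$, that $F^*A$ always decomposes. They used, respectively, the de Rham stack and the Azumaya property of differential operators; see [P2, §1]. Petrov [P2] used the de Rham stack to prove (b) for quasi-$F$-split $X$ and $D=0$, in every dimension. He remarks there that he knows no elementary reformulation, in terms of the de Rham complex itself, of the gerbe property on which the proof rests. The recent account of the $F$-split case in [Bh, Corollary 2.3.6] also uses this gerbe.

The only earlier proof of Theorem 1 that I know is the one in [IY]. Its substantial implication, (a)⇒(b), uses:

1. the de Rham stack of $X$ relative to a power of $[\mathbb A^1/\mathbb G_m]$, following Barz [Ba], and its comparison with the de Rham complex;
2. its structure as a gerbe banded by the divided power hull $T^\sharp$ of the tangent bundle, and the decomposition of the cohomology of $BT^\sharp$ from [BL];
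3. base change theorems for such gerbes, and an $\infty$-categorical lemma on Postnikov filtrations;
4. descent from a root stack to $X'$.

### What is new

We replace all four ingredients by Proposition 2 below. For $D=0$ it says that, if $J$ is the kernel of the multiplication $A\otimes A\to A$, then the natural map
$$
A\otimes\tau_{\le i}A\longrightarrow (A\otimes A)/J^{pi+1}
$$
is a quasi-isomorphism. This is a globally defined map of complexes, so the claim can be checked in local coordinates and nothing has to be glued. It holds because the Cartier class $t^{p-1}dt$ has weight exactly $p$ when $t$ and $dt$ have weight one.

The proof of (a)⇔(b) uses only étale coordinates and the Cartier isomorphism. It treats all $p$, $n$ and $D$ at once.

The strategy of tensoring with $A$ and then applying $r$ is taken from [IY], which builds on [P2]. The ratios $f^{-1}\otimes f$ used in §2 come from Kato's logarithmic diagonal [Ka]. The routine arguments in §§4.2–4.3 follow [IY] and [DI], and are included for completeness.

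## 2. The ideal of the diagonal

Give $A\otimes A$ its usual dg algebra structure, with product
$$
(a\otimes b)(a'\otimes b')=(-1)^{|b||a'|}aa'\otimes bb'.
$$
Let $\widetilde A$ be the localization of $A$ in which poles of any order along $D$ are allowed. Since $A$ is locally free, $A\otimes A$ is a subsheaf of $\widetilde A\otimes\widetilde A$. Define
$$
C\subset\widetilde A\otimes\widetilde A
$$
to be the subsheaf of algebras generated by $A\otimes A$ and the sections $f^{-1}\otimes f$, where $f$ is a local equation of a component of $D$. If $D=0$, then $C=A\otimes A$.

The formula
$$
d(f^{-1}\otimes f)=(f^{-1}\otimes f)\Bigl(1\otimes\frac{df}{f}-\frac{df}{f}\otimes1\Bigr)
$$
shows that $C$ is a dg subalgebra. Multiplication $\widetilde A\otimes\widetilde A\to\widetilde A$ sends $f^{-1}\otimes f$ to $1$, so it restricts to a map of dg algebras $\mu\colon C\to A$. Put
$$
J=\ker\mu .
$$
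By the Leibniz rule, every power of the ideal $J$ is a subcomplex of $C$.

**Proposition 2.** *For every pair $(X,D)$ and every $i\ge0$, the composite*
$$
q_i\colon A\otimes\tau_{\le i}A\longrightarrow A\otimes A\longrightarrow C/J^{pi+1}
$$
*is a quasi-isomorphism.*

## 3. Proof of Proposition 2

The assertion is local. We may therefore assume that $X$ has étale coordinates $x_1,\dots,x_n$ such that $D=\operatorname{div}(x_1\cdots x_n)$ and each $x_j$ is either a unit or an equation of a component of $D$. To find such coordinates near a closed point, extend the equations of the components through that point to a regular system of parameters, add $1$ to each of the new parameters, and shrink $X$.

Put $\theta_j=dx_j/x_j$. Below, $\alpha$ runs over $\{0,\dots,p-1\}^n$ and $I$ over the subsets of $\{1,\dots,n\}$. A subscript $I$ denotes the product over $I$ in increasing order.

The forms $x^\alpha\theta_I$ are an $\mathcal O'$-basis of $A$. On the summand with fixed $\alpha$, the differential is exterior multiplication by $\sum\alpha_j\theta_j$. This summand is exact unless $\alpha=0$, because a nonzero $\alpha_j$ is a unit. Hence the inclusion
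$$
\Lambda_{\le i}:=\bigoplus_{|I|\le i}\mathcal O'\theta_I\ \hookrightarrow\ \tau_{\le i}A \tag{1}
$$
is a quasi-isomorphism. This is the local form of the Cartier isomorphism.

**Step 1: coordinates on $C$.** View $A$ inside $C$ through the first factor, and set
$$
u_j=x_j^{-1}\otimes x_j,\qquad \eta_j=1\otimes\theta_j-\theta_j\otimes1 .
$$
We have $u_j^p=1$, because $x_j^p\in\mathcal O'$. We also have
$$
du_j=u_j\eta_j,\qquad d\eta_j=0,\qquad \eta_j^2=0 .
$$

For a unit $v$, the section $v^{-1}\otimes v$ already lies in $A\otimes A$. So $C$ is generated by $A\otimes A$ and the $u_j$. Since $1\otimes x_j=x_ju_j$ and $1\otimes\theta_j=\theta_j+\eta_j$, the monomials $u^\alpha\eta_I$ span $C$ as a left $A$-module.

These monomials are also linearly independent over $A$. Indeed, the elements $1\otimes x^\alpha\theta_I$ are a left $\widetilde A$-basis of $\widetilde A\otimes\widetilde A$, and the expansion
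$$
u^\alpha\eta_I=x^{-\alpha}\otimes x^\alpha\theta_I+\sum_{K\subsetneq I}\pm\,x^{-\alpha}\theta_{I\setminus K}\otimes x^\alpha\theta_K \tag{2}
$$
is triangular with invertible diagonal entries $x^{-\alpha}$. Thus, as dg algebras,
$$
C=A\otimes_{\mathbb F_p}E,\qquad E:=\bigoplus_{\alpha,I}\mathbb F_p\,u^\alpha\eta_I .
$$

Put $t_j=u_j-1$, so that $t_j^p=0$ and $dt_j=u_j\eta_j$. Then $E$ is the tensor product over $\mathbb F_p$ of $n$ copies of the dg algebra
$$
\mathbb F_p[t]/(t^p)\xrightarrow{\ d\ }\mathbb F_p[t]/(t^p)\,dt . \tag{3}
$$
Grade $E$ by giving each $t_j$ and each $dt_j$ *weight* one, and write $E_{\ge m}$ for the part of weight at least $m$. The differential preserves weight.

The map $\mu$ is the identity on $A$ and kills every $t_j$ and $dt_j$, so $J=A\otimes_{\mathbb F_p}E_{\ge1}$. As $E$ is generated in weight one, $J^m=A\otimes_{\mathbb F_p}E_{\ge m}$. Therefore
$$
C/J^{pi+1}=A\otimes_{\mathbb F_p}\bigl(E/E_{\ge pi+1}\bigr). \tag{4}
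$$

**Step 2: the cohomology of $E$.** Since $d(t^m)=mt^{m-1}dt$, the cohomology of (3) has a basis consisting of $1$, of weight $0$, and $t^{p-1}dt$, of weight $p$. The form
$$
\eta=\frac{dt}{1+t}=\sum_{m=0}^{p-1}(-t)^m\,dt
$$
is cohomologous to $t^{p-1}dt$. By the Künneth formula, $H^m(E)$ has basis $\{[\eta_I]:|I|=m\}$ and lies entirely in weight $pm$.

The complex $E$ is the direct sum of its weight pieces. Passing to $E/E_{\ge pi+1}$ therefore keeps exactly the cohomology in degrees at most $i$. In other words,
$$
\bigoplus_{|I|\le i}\mathbb F_p\,\eta_I\longrightarrow E/E_{\ge pi+1}
$$
is a quasi-isomorphism. Tensoring with $A$ over the field $\mathbb F_p$ and using (4), we get a quasi-isomorphism
$$
\bigoplus_{|I|\le i}A\,\eta_I\longrightarrow C/J^{pi+1}. \tag{5}
$$

**Step 3: conclusion.** By (2) with $\alpha=0$, the families $(\eta_I)_{|I|\le i}$ and $(1\otimes\theta_I)_{|I|\le i}$ span the same left $A$-module. So the source of (5) is the subcomplex $A\otimes\Lambda_{\le i}$ of $A\otimes A$, and (5) is the composite
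$$
A\otimes\Lambda_{\le i}\longrightarrow A\otimes\tau_{\le i}A\xrightarrow{\ q_i\ }C/J^{pi+1}.
$$
The first arrow is a quasi-isomorphism by (1). Hence so is $q_i$. ∎

## 4. Proof of Theorem 1

### 4.1. (a) implies (b)

Let $\iota_i\colon\tau_{\le i}A\to A$ and $\pi_i\colon\tau_{\le i}A\to\mathcal H^i[-i]$ be the canonical maps. Let $s_i\colon A\to C/J^{pi+1}$ be the map $b\mapsto1\otimes b$. By Proposition 2, we can define a morphism in $\mathbf D(X')$ by
$$
\varphi_i\colon\ A\xrightarrow{\ s_i\ }C/J^{pi+1}\xrightarrow{\ q_i^{-1}\ }A\otimes\tau_{\le i}A\xrightarrow{\ r\otimes\pi_i\ }\mathcal H^i[-i].
$$
We have $s_i\iota_i=q_i\circ(e\otimes\mathrm{id})$ as maps of complexes, since both send $b$ to $1\otimes b$. Hence
$$
\varphi_i\iota_i=(re)\otimes\pi_i=\pi_i ,
$$
so $\varphi_i$ induces the identity on $\mathcal H^i$. It follows that
$$
(\varphi_0,\dots,\varphi_n)\colon A\longrightarrow\bigoplus_{i=0}^n\mathcal H^i[-i]
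$$
induces the identity on every cohomology sheaf, and is an isomorphism in $\mathbf D(X')$. With the Cartier isomorphism, this gives (b).

### 4.2. The other implications

Assume (b). Projection onto the summand of degree zero gives a morphism $\rho\colon A\to\mathcal O'$ which is an isomorphism on $\mathcal H^0$. Then $\rho e$ is an automorphism of $\mathcal O'$, and $r=(\rho e)^{-1}\rho$ satisfies (a).

Now let $n\ge1$. Truncation gives (b)⇒(c). Assume (c). The preceding argument gives a retraction $r_0\colon\tau_{\le n-1}A\to\mathcal O'$ of the unit map. By the triangle $\tau_{\le n-1}A\to A\to\mathcal H^n[-n]$, the obstruction to extending $r_0$ to $A$ lies in
$$
\operatorname{Ext}^{n+1}(\mathcal H^n,\mathcal O')=H^{n+1}\bigl(X',(\mathcal H^n)^\vee\bigr).
$$
This group vanishes because $X'$ is noetherian of dimension $n$. So (a) holds.

### 4.3. Degeneration and vanishing

Assume (b), with $X$ proper. For a line bundle $M$ on $X$, put
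$$
h^m(M)=\sum_{i+j=m}\dim_kH^i(X,\Omega^j\otimes M).
$$
By (b), the complex $A\otimes\sigma^*M$ is isomorphic to $\bigoplus_j\sigma^*(\Omega^j\otimes M)[-j]$. By the projection formula, its terms are $F_*(\Omega^j\otimes M^{p})$. The spectral sequence of its stupid filtration therefore gives
$$
h^m(M)=\dim_k\mathbb H^m(X',A\otimes\sigma^*M)\le h^m(M^{p}). \tag{6}
$$

For $M=\mathcal O_X$, the equality in (6) says that the $E_1$-page and the abutment of the Hodge-to-de Rham spectral sequence have the same dimension. So the spectral sequence degenerates.

Let $X$ be projective and $L$ ample. Iterating (6) gives $h^m(L^{\pm1})\le h^m(L^{\pm p^s})$ for all $s\ge0$.

* If $m>n$, only groups $H^i$ with $i>0$ contribute to $h^m$. Serre vanishing gives $h^m(L^{p^s})=0$ for large $s$, so $h^m(L)=0$.
* If $m<n$, only groups $H^i$ with $i<n$ contribute. Serre duality and Serre vanishing give $h^m(L^{-p^s})=0$ for large $s$, so $h^m(L^{-1})=0$.

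Finally, the wedge pairing $\Omega^j(-D)\otimes_{\mathcal O_X}\Omega^{n-j}\to\omega_X$ is perfect. Thus $H^i(X,\Omega^j(-D)\otimes L^{\pm1})$ is dual to $H^{n-i}(X,\Omega^{n-j}\otimes L^{\mp1})$. This gives the two remaining vanishing statements and completes the proof of Theorem 1. ∎

## 5. Two remarks

**Frobenius split varieties.** If $X$ is $F$-split, compose the projection $A\to A^0=F_*\mathcal O_X$ with a Frobenius splitting. The result is a retraction of $e$, for every $D$. So §§2–4 also give an elementary proof of decomposition, Hodge degeneration and Akizuki–Nakano vanishing for $F$-split varieties of any dimension. These results are due to Petrov [P2] for $D=0$; for general $D$ see [IY].

**Other bases.** Let $X$ be smooth over any $\mathbb F_p$-scheme $S$. Let $D$ be a sum of divisors which, Zariski locally, are distinct coordinate hyperplanes in étale coordinates over $S$, and call these divisors its components. Coordinates as in §3 still exist, since at each point either $x_j$ or $1+x_j$ is a unit. The field $k$ played no other role in the proof of Proposition 2 or of (a)⇔(b). Both statements therefore hold for $F_{X/S*}\Omega^\bullet_{X/S}(\log D)$, with the same proofs.
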